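\documentclass[journal,12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{rema}{Remark}
\newcommand{\mb}{\mathbf}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{MIMO Two-Way Relaying: A Volume-Counting Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yuan, Yang, and Collings proved that, at high signal-to-noise ratio (SNR), the cut-set bound on the sum-rate of a multiple-input multiple-output (MIMO) two-way relay channel (TWRC) can be achieved within $\frac12\log(5/4)\approx0.161$ bit per user-antenna. We give a short proof of this theorem, including its exact expression for the rate loss. A lattice is fixed in the signal space of the relay, and each user takes as its codebook the points of a lattice translate that it can reach within its power budget. Decoding then depends only on the angles between the two users' signal spaces, and each rate is read off from a ratio of two volumes. The proof needs no triangularization of the channels, no nested lattices, and no multi-user coding theorem. It covers channel matrices of any size and rank, with an explicit error term at finite SNR.
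\end{abstract}

\section{Introduction}

Physical-layer network coding (PNC) \cite{Zhang} lets a relay decode a function of two messages without decoding either one. On the scalar Gaussian two-way relay channel (TWRC), lattice codes make this strategy optimal at high signal-to-noise ratio (SNR) \cite{Wilson,Nam}. The same holds for multiple-input multiple-output (MIMO) TWRCs with full-rank channels when the users' antenna numbers $n_A,n_B$ are at least the relay's antenna number $n_R$. This was shown by triangularizing the two uplink matrices jointly, using either the generalized singular value decomposition (GSVD) with successive cancellation \cite{YCP} or, for symmetric channels, an equal-diagonal decomposition with dirty-paper precoding \cite{KKE}.

When the relay has more antennas, the users occupy different subspaces at the relay. Yuan, Yang, and Collings \cite{YYC} handled this case by \emph{space division}: they pair the users' signal directions, apply PNC to the nearly parallel pairs, and decode the other pairs completely. Their main theorem \cite[Theorem 3 and Corollary 3]{YYC} gives the exact high-SNR loss of this approach and bounds it by $\min\{n_A,n_B\}\log(5/4)$ bits. Their proof, the only one we know of, first builds a joint channel decomposition from the eigenvectors of a sum of two projections. The resulting streams still interfere, so an RQ decomposition, a GSVD, and a QR decomposition follow. The rates come from the nested-lattice theorem of \cite{YCP} and the capacity region of the MIMO multiple-access channel, and are then expanded at high SNR.

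In this paper, we replace this chain by a count of lattice points. The interference among streams arises because they are encoded separately at the channel \emph{input}. We instead place a product lattice at the channel \emph{output}, along directions in which different pairs do not interfere. The power constraint only determines which lattice points a user can reach, and a determinant bounds their number from below. Apart from the singular value decomposition (SVD), achievability then rests on two point-to-point facts: the random-coding theorem for Gaussian channels, and the existence of lattices that withstand Gaussian noise. The second is proved in Appendix A.

The ingredients are known. The two relaying strategies and the rule for choosing between them are from \cite{YYC}. The paired directions are the classical principal vectors \cite{BG}, and principal angles were applied to multi-pair two-way relaying in \cite{XYL}. Counting lattice points by averaging over translates is Blichfeldt's principle \cite{Blichfeldt}, used for point-to-point codes in \cite{Loeliger} and for the scalar TWRC in \cite{Wilson}. Keeping the lattice at the output and the power constraint at the input is the idea behind precoding for intersymbol interference \cite{FE}, and also underlies \cite{KKE}. The downlink argument is the standard one \cite{Oechtering,Nam}. Our contribution is to combine these into a direct proof.

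\section{Preliminaries}

\subsection{Notation}

Logarithms are binary, $|\cdot|$ is the determinant, $(\cdot)^\dag$ is the conjugate transpose, and $[x]^+=\max\{x,0\}$. The index $m$ ranges over the users $A,B$. A \emph{stream} is a row vector in $\C^T$. \emph{Noise of variance $\alpha^2$} has independent circularly symmetric Gaussian entries $\mathcal N_c(0,\alpha^2)$.

We write $\vol$ for Lebesgue measure. Left multiplication by $\mb K\in\C^{r\times r}$ scales volumes in $\C^{r\times T}$ by $|\mb K\mb K^\dag|^T$. A lattice $\Lambda$ is a discrete additive subgroup of full real rank, and $V(\Lambda)$ is the volume of a fundamental cell. The ball of unit-power streams is
\[
\D=\{\mb x\in\C^T:\|\mb x\|^2\le T\}.
\]

\subsection{System Model}

The model is that of \cite{YYC}, with the noise variance normalized to one. An uplink phase of $T$ channel uses is followed by a downlink phase of the same length:
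\begin{equation}
\mb Y_R=\mb H_{AR}\mb X_A+\mb H_{BR}\mb X_B+\mb Z_R,
\qquad
\mb Y_m=\mb H_{Rm}\mb X_R+\mb Z_m .
\end{equation}
Node $j\in\{A,B,R\}$ sends $\mb X_j\in\C^{n_j\times T}$ subject to $E\|\mb X_j\|_F^2\le TP_j$. All nodes know the four channel matrices. We assume only that the ranks $r_m$ of the uplink matrices $\mb H_{mR}$ are positive. \emph{High SNR} means $P_A,P_B\to\infty$ with the matrices fixed; $P_R$ may vary arbitrarily.

\subsection{Definition of Achievable Rates}

The messages $W_m$ are independent and uniform on sets of size $\lceil2^{2TR_m}\rceil$. User $m$ forms $\mb X_m$ from $W_m$, and the relay forms $\mb X_R$ from $\mb Y_R$. User $m$ then estimates the other message from $(\mb Y_m,W_m)$. We call $(R_A,R_B)$ \emph{achievable} if it is a limit of pairs for which the error probability can be made to vanish as $T\to\infty$. The sum capacity $C$ is the largest achievable value of $R_A+R_B$.

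\subsection{Capacity Upper Bound}

By the cut-set bound \cite{Cover,YCP}, every achievable pair satisfies
\begin{equation}\label{cut}
0\le R_m\le\min\{R_m^{UL},R_m^{DL}(\mb Q_R)\},\quad m\in\{A,B\},
\end{equation}
for some $\mb Q_R\succeq\mb 0$ with $\tr\mb Q_R\le P_R$. Here
\[
R_m^{UL}=\max_{\mb Q\succeq\mb 0,\ \tr\mb Q\le P_m}\tfrac12\log|\mb I+\mb H_{mR}\mb Q\mb H_{mR}^\dag|,
\qquad
R_A^{DL}(\mb Q_R)=\tfrac12\log|\mb I+\mb H_{RB}\mb Q_R\mb H_{RB}^\dag|,
\]
and $R_B^{DL}$ is defined likewise with $\mb H_{RA}$. Let $C^{UB}$ be the largest sum-rate allowed by (\ref{cut}).

Take the compact SVD $\mb H_{mR}=\mb U_m\mb\Sigma_m\mb V_m^\dag$, with $\mb\Sigma_m$ of size $r_m\times r_m$, and put
\[
\bar R_m=\frac12\log\left|\frac{P_m}{r_m}\mb\Sigma_m^2\right|,
\qquad
\epsilon_m=\frac{r_m}{2}\log\left(1+\frac{\tr\mb\Sigma_m^{-2}}{P_m}\right).
\]
Then $\epsilon_m\to0$ at high SNR, and
\begin{equation}\label{sandwich}
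\bar R_m\le R_m^{UL}\le\bar R_m+\epsilon_m .
\end{equation}
Indeed, the determinant defining $R_m^{UL}$ equals $|\mb\Sigma_m^2|\,|\mb\Sigma_m^{-2}+\mb V_m^\dag\mb Q\mb V_m|$. The choice $\mb Q=(P_m/r_m)\mb V_m\mb V_m^\dag$ gives the lower bound. By the arithmetic--geometric mean inequality, the second factor is at most $((\tr\mb\Sigma_m^{-2}+P_m)/r_m)^{r_m}$, which gives the upper bound.

\section{Relaying Strategies for a Single Pair of Directions}\label{single}

In this section, each user sends one stream, and the power constraints are ignored. The only question is how widely the lattice points must be spaced for the relay to decode.

\subsection{Lattice Decoding}

We use the following form of Poltyrev's theorem \cite{Poltyrev}. It is proved in Appendix A.

\begin{lemm}\label{lattice}
For every $\mu>1$, there are lattices $\Lambda\subset\C^T$, one for each $T$, with $V(\Lambda)\le\mu^{2T}\vol\D$ and the following property. If $\mb z$ is noise of variance $1$, then $\mb 0$ is the unique point of $\Lambda$ nearest to $\mb z$ with probability tending to $1$ as $T\to\infty$.
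\end{lemm}

Say that a stream has \emph{spacing} $\alpha>0$ if it lies in a translate of $\alpha\Lambda$ known to the relay. By Lemma \ref{lattice}, nearest-point decoding recovers such a stream in noise of variance $\alpha^2$. It succeeds outside an event of vanishing probability that depends on the noise alone. In particular, it does not matter how the stream was chosen within the translate.

\subsection{PNC and Complete Decoding}

Suppose that the streams $\mb s$ of user $A$ and $\mb t$ of user $B$ arrive as
\begin{equation}\label{pair}
\mb Y_R=\mb a\mb s+\mb b\mb t+\mb Z_R,
\end{equation}
where $\mb a,\mb b$ are unit column vectors with $\mb a^\dag\mb b=c\in[0,1]$.

\subsubsection{The PNC Strategy}
The relay forms
\begin{equation}\label{pnc}
\frac{(\mb a+\mb b)^\dag\mb Y_R}{1+c}=\mb s+\mb t+\text{noise of variance }\frac{2}{1+c}.
\end{equation}
If both streams have spacing $\sqrt{2/(1+c)}$, then so does their sum, and the relay recovers $\mb s+\mb t$.

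\subsubsection{The Complete-Decoding Strategy}
For $c<1$, the relay forms in turn
\begin{subequations}\label{cd}
\begin{align}
\frac{(\mb a-c\mb b)^\dag\mb Y_R}{1-c^2}&=\mb s+\text{noise of variance }\frac{1}{1-c^2},\\
\mb b^\dag\mb Y_R-c\,\mb s&=\mb t+\text{noise of variance }1.
\end{align}
\end{subequations}
If $\mb s$ has spacing $1/\sqrt{1-c^2}$ and $\mb t$ has spacing $1$, the relay recovers $\mb s$ and then $\mb t$.

\section{Volume-Counting Approach for MIMO TWRCs}

We now choose coordinates in which the MIMO uplink consists of orthogonal copies of (\ref{pair}). The power constraint couples these copies, but we will need only the volume of a region in which it holds.

\subsection{Joint Channel Decomposition}

Take a full SVD $\mb U_A^\dag\mb U_B=\mb E_A\mb C\mb E_B^\dag$. The matrices $\mb E_m$ are unitary, and the $r_A\times r_B$ diagonal matrix $\mb C$ has diagonal entries $1\ge c_1\ge c_2\ge\dots\ge0$. Let $\mb a_i$ and $\mb b_j$ be the columns of $\mb U_A\mb E_A$ and $\mb U_B\mb E_B$. Each family is orthonormal, and
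\begin{equation}\label{orth}
\mb a_i^\dag\mb b_i=c_i,\qquad\mb a_i^\dag\mb b_j=0\quad(i\ne j).
\end{equation}
Let $k$ be the number of $c_i$ equal to $1$, let $l$ be the number in $(0,1)$, and put $\lambda_i=1+c_i$. A direction of index greater than $k+l$ is orthogonal to all other directions of both users.

\begin{rema}
The matrix $\mb U_A\mb U_A^\dag+\mb U_B\mb U_B^\dag=\sum_i\mb a_i\mb a_i^\dag+\sum_j\mb b_j\mb b_j^\dag$ multiplies $\mb a_i\pm\mb b_i$ by $1\pm c_i$ for $i\le k+l$, and fixes the directions of larger index. These vectors span its range, so its eigenvalues above $1$ are $\lambda_1,\dots,\lambda_{k+l}$. Thus $k$, $l$, and $\lambda_i$ have the same meaning as in \cite{YYC}.
\end{rema}

\subsection{The Reachable Region}

Let $\D^{r_m}$ be the set of $r_m\times T$ matrices with all rows in $\D$. For $\tilde{\mb X}\in\D^{r_m}$, the input $\mb X_m=\sqrt{P_m/r_m}\,\mb V_m\tilde{\mb X}$ meets the power constraint. It arrives at the relay as
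\[
\mb H_{mR}\mb X_m=(\mb U_m\mb E_m)\mb K_m\tilde{\mb X},
\qquad
\mb K_m=\sqrt{P_m/r_m}\,\mb E_m^\dag\mb\Sigma_m .
\]
Define the \emph{reachable region} $\Omega_m=\mb K_m\D^{r_m}$. If user $A$ picks any matrix in $\Omega_A$, with rows $\mb s_i$, and user $B$ picks any matrix in $\Omega_B$, with rows $\mb t_j$, they can therefore make the relay receive
\begin{equation}\label{parallel}
\mb Y_R=\sum_{i=1}^{r_A}\mb a_i\mb s_i+\sum_{j=1}^{r_B}\mb b_j\mb t_j+\mb Z_R .
\end{equation}
The volume of the reachable region is
\begin{equation}\label{volume}
\vol\Omega_m=|\mb K_m\mb K_m^\dag|^T(\vol\D)^{r_m}=2^{2T\bar R_m}(\vol\D)^{r_m}.
\end{equation}

\section{An Achievable Rate-Region}

Fix an integer $l'$ with $0\le l'\le l$. We use PNC on the first $k+l'$ pairs and decode all other streams completely. Following Section \ref{single}, give the $i$th stream of user $m$ the spacing $\alpha_{m;i}$, where
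\begin{equation}\label{spacing}
\begin{aligned}
&\alpha_{A;i}=\alpha_{B;i}=\sqrt{2/(1+c_i)} &&\text{for } i\le k+l',\\
&\alpha_{A;i}=1/\sqrt{1-c_i^2},\quad\alpha_{B;i}=1 &&\text{for } k+l'<i\le k+l,\\
&\alpha_{m;i}=1 &&\text{for } k+l<i\le r_m .
\end{aligned}
\end{equation}
Put $\Delta_m=\sum_{i=1}^{r_m}\log\alpha_{m;i}$, and note that $\Delta_m\ge0$.

\begin{theo}\label{region}
Let $\mb Q_R\succeq\mb 0$ and $\tr\mb Q_R\le P_R$. The pair $(R_A,R_B)$ is achievable whenever
\begin{equation}\label{inner}
0\le R_m\le\min\{[\bar R_m-\Delta_m]^+,R_m^{DL}(\mb Q_R)\},\quad m\in\{A,B\}.
\end{equation}
\end{theo}

\begin{IEEEproof}
The set of achievable pairs is closed. We may therefore assume that $\tr\mb Q_R<P_R$ and that each $R_m$ is either zero or strictly below its upper bound. Choose $\mu>1$ with $R_m\le[\bar R_m-\Delta_m-r_m\log\mu]^+$ for both users, and take $\Lambda$ from Lemma \ref{lattice}.

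\emph{Codebooks.} Consider the product lattice
\[
\Lambda_m=\alpha_{m;1}\Lambda\times\dots\times\alpha_{m;r_m}\Lambda\subset\C^{r_m\times T},
\qquad
V(\Lambda_m)=2^{2T\Delta_m}V(\Lambda)^{r_m}.
\]
Let $\mb D_m$ be uniform on a fundamental cell of $\Lambda_m$. The lattice translates of this cell tile the space. Hence, using (\ref{volume}), the expected number of points of $\mb D_m+\Lambda_m$ in $\Omega_m$ is
\begin{equation}\label{count}
\frac{\vol\Omega_m}{V(\Lambda_m)}\ge2^{2T(\bar R_m-\Delta_m-r_m\log\mu)} .
\end{equation}
Fix a translate that has at least the expected number. This count is a positive integer, so it is at least $\lceil2^{2TR_m}\rceil$. Assign distinct points of $(\mb D_m+\Lambda_m)\cap\Omega_m$ to the messages of user $m$.

\emph{Uplink.} The relay receives (\ref{parallel}), and every stream has the spacing given in (\ref{spacing}). By (\ref{orth}), a linear combination of $\mb a_i$ and $\mb b_i$ is orthogonal to all directions of other indices. So (\ref{pnc}) and (\ref{cd}) hold for the $i$th pair as if it were alone. For $i>k+l$, the rows $\mb a_i^\dag\mb Y_R$ and $\mb b_i^\dag\mb Y_R$, where defined, are $\mb s_i$ and $\mb t_i$ in noise of variance $1$. A union bound over at most $r_A+r_B$ decoding steps shows that, with probability tending to $1$, the relay recovers
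\[
F=\bigl((\mb s_i+\mb t_i)_{i\le k+l'},\ (\mb s_i)_{i>k+l'},\ (\mb t_j)_{j>k+l'}\bigr).
\]
This is a function of $(W_A,W_B)$ that is one-to-one in each message when the other is fixed.

\emph{Downlink.} For each of the finitely many values of $F$, draw an independent codeword with $T$ independent $\mathcal N_c(\mb 0,\mb Q_R)$ columns. The relay sends the codeword of the value it decoded. It stays silent if that value is invalid or the codeword has energy above $TP_R$. By the uplink analysis and the law of large numbers, it sends the codeword of the true $F$ with probability tending to $1$.

Given $W_B$, distinct values of $W_A$ give distinct values of $F$, and hence independent codewords. User $B$ thus faces an ordinary Gaussian random codebook of size $\lceil2^{2TR_A}\rceil$. By the point-to-point random-coding theorem \cite{Cover,Telatar}, the average error probability of such a codebook vanishes if $2R_A<\log|\mb I+\mb H_{RB}\mb Q_R\mb H_{RB}^\dag|$. This condition holds unless $R_A=0$, in which case there is nothing to decode. The same argument applies to user $A$. The total error probability therefore vanishes on average over the relay codebooks, and so also for some sequence of them.
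\end{IEEEproof}

\section{Asymptotic Sum-Rate Analysis}

The main theorem of \cite{YYC} now follows by adding the two losses $\Delta_A$ and $\Delta_B$. Write $R^{UL}=R_A^{UL}+R_B^{UL}$ for the uplink upper bound, and $R^{SD}=\sum_m[\bar R_m-\Delta_m]^+$ for the uplink sum-rate of Theorem \ref{region}.

\begin{theo}\label{main}
For any $l'\in\{0,\dots,l\}$, let
\begin{equation}\label{gap}
\Delta^{SD}=\sum_{i=k+1}^{k+l'}\log\frac{2}{\lambda_i}+\sum_{i=k+l'+1}^{k+l}\log\frac{1}{\sqrt{\lambda_i(2-\lambda_i)}} .
\end{equation}
Then $R^{UL}-R^{SD}\to\Delta^{SD}$ at high SNR. Moreover, for all positive $P_A$, $P_B$, and $P_R$,
\begin{equation}\label{finite}
0\le C^{UB}-C\le\Delta^{SD}+\epsilon_A+\epsilon_B .
\end{equation}
\end{theo}

\begin{IEEEproof}
We have $1+c_i=\lambda_i$ and $1-c_i^2=\lambda_i(2-\lambda_i)$, with $\lambda_i=2$ for $i\le k$. Hence (\ref{spacing}) gives $\Delta_A+\Delta_B=\Delta^{SD}$. The limit follows from (\ref{sandwich}), since $\bar R_m\to\infty$ and $\epsilon_m\to0$. Next, let $(R_A,R_B)$ satisfy (\ref{cut}). By (\ref{sandwich}), the rates $[R_m-\Delta_m-\epsilon_m]^+$ satisfy (\ref{inner}) with the same $\mb Q_R$. They are therefore achievable, which proves (\ref{finite}).
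\end{IEEEproof}

\begin{coro}\label{constant}
The loss $\Delta^{SD}$ is minimized by using PNC on the pairs with $\lambda_i\ge8/5$. For this choice,
\[
\Delta^{SD}\le l\log\frac54\le\min\{n_A,n_B\}\log\frac54\le(n_A+n_B)\cdot\frac12\log\frac54 .
\]
The first inequality is an equality exactly when $\lambda_{k+1}=\dots=\lambda_{k+l}=8/5$. In particular, at high SNR the cut-set bound is achieved within $\frac12\log(5/4)$ bit per user-antenna, for every antenna configuration and channel realization.
\end{coro}

\begin{IEEEproof}
On $(1,2)$, the function $2/\lambda$ strictly decreases and $1/\sqrt{\lambda(2-\lambda)}$ strictly increases. Both equal $5/4$ at $\lambda=8/5$. Since the $\lambda_i$ are nonincreasing, the stated rule corresponds to a value of $l'$. It charges each pair the smaller of its two possible terms in (\ref{gap}). That term is at most $\log(5/4)$, with equality only at $8/5$. Finally, $l\le\min\{r_A,r_B\}\le\min\{n_A,n_B\}$.
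\end{IEEEproof}

\begin{rema}
If both uplink matrices have rank $n_R$, then every $c_i$ equals $1$, and $\Delta^{SD}=0$. The asymptotic optimality result of \cite{YCP} is thus a special case of Theorem \ref{main}.
\end{rema}

\begin{rema}
Our codes divide the signal space as in \cite{YYC}, but the codebooks differ. Appendix B checks that the rate expressions for the codes of \cite{YYC} have the same limiting loss (\ref{gap}). The results above do not depend on that check.
\end{rema}

\section{Conclusion}

The space-division loss in a MIMO TWRC is the sum of the logarithms of the lattice spacings that the relay needs. These spacings depend only on the principal angles. The uplink gains enter through the volume (\ref{volume}), which matches the cut-set bound at high SNR. The argument is an existence proof: it gives no efficient encoder, and its rates are not optimized for low SNR. The large-system average over Rayleigh fading in \cite[Section VI-B]{YYC} is a separate calculation that starts from (\ref{gap}). It applies to our codes as well, and we have not repeated it.

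\appendices

\section{Proof of Lemma \ref{lattice}}

We use the classical averaging over lattices defined modulo a prime, as in \cite{Loeliger}. Choose $1<\rho<\nu<\mu$, and identify $\C^T$ with $\mathbb R^{2T}$. For a prime $p$, define $\gamma>0$ by $p\gamma^{2T}=\mu^{2T}\vol\D$. For fixed $T$, we have $\gamma\to0$ and $\gamma p\to\infty$ as $p\to\infty$. Take $p$ so large that $\sqrt2\gamma\le\nu-\rho$ and $\gamma p>2\rho\sqrt T$. Draw $\mb h$ uniformly from $(\mathbb Z/p\mathbb Z)^{2T}$, and set
\[
\Lambda=\{\gamma\mb x:\ \mb x\in\mathbb Z^{2T},\ \mb h\cdot\mb x\equiv0\pmod p\}.
\]
This lattice has index at most $p$ in the grid $\gamma\mathbb Z^{2T}$, so $V(\Lambda)\le\mu^{2T}\vol\D$.

Fix $\mb z\in\rho\D$. Call a nonzero grid point a \emph{competitor} if it is at least as close to $\mb z$ as $\mb 0$ is. All competitors lie in $\mb z+\rho\D$. The open cubes of side $\gamma$ centered at them are disjoint and have diameter $\gamma\sqrt{2T}$, so they lie in $\mb z+\nu\D$. The number of competitors is therefore at most
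\[
\nu^{2T}\vol\D/\gamma^{2T}=p\,(\nu/\mu)^{2T}.
\]
A competitor $\gamma\mb x$ satisfies $0<\|\gamma\mb x\|\le2\rho\sqrt T<\gamma p$. Hence $\mb x\not\equiv\mb 0\pmod p$, and $\gamma\mb x\in\Lambda$ with probability $1/p$.

Averaged over $\mb h$ and the noise $\mb z$, the probability that $\Lambda$ contains a competitor is thus at most
\[
\Pr\{\mb z\notin\rho\D\}+(\nu/\mu)^{2T}.
\]
This tends to zero, the first term by the law of large numbers. For each $T$, pick an $\mb h$ that does no worse than the average. \hfill$\blacksquare$

\section{The Loss of the GSVD-Based Codes}

We take the setting in which \cite[Theorem 3]{YYC} is computed: $r_m=n_m$, equal power on all streams, and projection onto $\mb a_i+\mb b_i$ for the PNC pairs. Put $q=k+l'$. Factor $\mb K_m$ as an upper-triangular matrix times a unitary one. Let $\mb R_{m;1}$ and $\mb R_{m;2}$ be the diagonal blocks of the triangular factor, of sizes $q$ and $n_m-q$. Then
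\begin{equation}\label{blocks}
|\mb R_{m;1}\mb R_{m;1}^\dag|\,|\mb R_{m;2}\mb R_{m;2}^\dag|=2^{2\bar R_m}.
\end{equation}
In this notation, the uplink sum-rate of \cite[Section V-A]{YYC} is
\begin{equation}\label{theirs}
\sum_m\sum_{i=1}^q\tfrac12[\log(\theta_{m;i}+g_{m;i})]^+ +\tfrac12\log|\mb I+\mb R^\dag\mb\Gamma\mb R|,
\qquad\mb R=\diag(\mb R_{A;2},\mb R_{B;2}).
\end{equation}
Here $0\le\theta_{m;i}\le1$. The gains $g_{m;i}$ are fixed positive multiples of $P_m$. They are the squared moduli of the diagonal entries of a triangular matrix obtained from $\diag(\sqrt{\lambda_i/2})_{i\le q}\,\mb R_{m;1}$ by unitary factors. The matrix $\mb\Gamma$ is the Gram matrix of all $\mb a_i,\mb b_j$ with $i,j>q$. Taking determinants and using (\ref{orth}), we get
\[
\prod_{i=1}^q g_{m;i}=|\mb R_{m;1}\mb R_{m;1}^\dag|\prod_{i=1}^q\frac{\lambda_i}{2},
\qquad
|\mb\Gamma|=\prod_{i=q+1}^{k+l}\lambda_i(2-\lambda_i)>0 .
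\]
At high SNR, all $g_{m;i}$ and all eigenvalues of $\mb R^\dag\mb\Gamma\mb R$ tend to infinity. Dropping $\theta_{m;i}$, $\mb I$, and $[\cdot]^+$ therefore changes (\ref{theirs}) by $o(1)$. By (\ref{blocks}), what remains is exactly $\bar R_A+\bar R_B-\Delta^{SD}$. By (\ref{sandwich}), the gap to $R^{UL}$ tends to $\Delta^{SD}$. \hfill$\blacksquare$

\end{document}
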